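\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Hitting time and dimension by sparse sampling of the orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Galatolo's theorem that, under superpolynomial decay
of correlations, the first entrance time $\tau_r(x,x_0)$ in the ball
$B(x_0,r)$ satisfies
\begin{equation*}
\lim_{r\to 0}\frac{\log \tau_r(x,x_0)}{-\log r}=d_\mu(x_0)
\end{equation*}
for almost every $x$, whenever the local dimension $d_\mu(x_0)$ exists.

The orbit is compared with a ball of radius about $n^{-q}$ only at the times
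$n,2n,3n,\dots$. This removes all short range correlations, and neither a
dynamical Borel--Cantelli lemma nor an effective mean ergodic theorem is needed.
\end{abstract}

\section{Introduction}

Let $T$ preserve a probability measure $\mu$ on a metric space, and let us aim
an orbit at a small ball $B(x_0,r)$. If the points of the orbit were
independent, the first hit would take about $1/\mu(B(x_0,r))$ steps. The
hitting time would then grow like a power of $1/r$, with exponent
\begin{equation}
R(x,x_0)=d_\mu(x_0), \label{law}
\end{equation}
the local dimension of $\mu$ at $x_0$. The inequality $\geq$ is true in every
measure preserving system \cite{G05}. The other one can fail, both for
rotations \cite{KS} and for slowly mixing systems \cite{GP}. Galatolo
\cite{G07} proved that it holds when correlations of Lipschitz observables
decay superpolynomially.

The proof in \cite{G07}, which is also the basis of the extensions in
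\cite{G10,GP}, lets the target shrink along the orbit. It establishes a strong
law of large numbers for the visits to these moving targets (the strong
Borel--Cantelli property). It then derives (\ref{law}) by contradiction,
comparing the number of visits at two different times.

A more direct method comes from homogeneous dynamics (Ghosh and Kelmer
\cite{GK}, Kelmer \cite{K}, Kelmer and Yu \cite{KY}). One keeps the target
fixed, proves an effective mean ergodic theorem, and uses it to bound the
measure of the orbits which miss the target. The version of Kelmer and Oh
\cite{KO} is the closest to this note and is the simplest earlier argument we
know. It is written for exponentially mixing geodesic flows and regular
families of targets, but it can be adapted to the present setting. In both
methods all the times of the orbit are counted. The mixing estimate says
nothing about two nearby times, so the sum of correlations has to be cut into
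a short range and a long range part. These are estimated in different ways, and
the cutoff is then adjusted.

In this note we keep the fixed target and the variance bound of \cite{KO}, and
dispense with the mean ergodic theorem. To bound a hitting time from above it
is enough to find one hit, so we are free to ignore most of the orbit. We look
only at the multiples of $n$, where \emph{every} pair of distinct times is
covered by the same mixing bound (Lemma \ref{gap}). There is then no short
range part and no series of correlations to sum. Waiting $n$ steps between
observations costs a factor $n$. For the radius $n^{-q}$ this changes the
exponent by $1/q$, and $q$ is as large as we wish. With these choices every
parameter is a power of $n$, and the theorem reduces to the convergence of
\begin{equation*}
\sum_n \left(n^{-2}+4n^{2p+2q}\Phi(n)\right),
\end{equation*}
where $\Phi$ is the rate of decay of correlations.

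The second moment method is of course classical. So is the insertion of time
gaps, which is common in the study of hitting time statistics (see e.g.
\cite{GS}). The Lipschitz approximation of a ball is the one used in
\cite{G07}. Our contribution is only the shorter proof obtained by combining
them. It uses no outside result except the first Borel--Cantelli lemma, needs
no regularity of the measure of balls, and includes the cases $d_\mu(x_0)=0$
and $d_\mu(x_0)=\infty$. It does not give the strong Borel--Cantelli property
of \cite{G07} or the finer logarithmic estimates of \cite{KO}, which are not
needed for (\ref{law}).

At the end (Corollary \ref{cor}) we note what the same lemma gives when the
local dimension does not exist, and when the decay is only polynomial.

\section{Local dimension and hitting time}

Throughout, $X$ is a metric space, $T:X\to X$ is measurable, and $\mu$ is a
$T$-invariant Borel probability measure.\footnote{The measure in \cite{G07} is
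finite. This is no more general, since taking $\phi=\psi=1$ in Definition
\ref{decay} forces a nonzero finite measure to have mass one.} We fix an
arbitrary point $x_0\in X$ and write $B_r=B(x_0,r)$ and
\begin{equation*}
\tau_r(x)=\tau_r(x,x_0)=\inf\{j\geq 1: T^j(x)\in B_r\},
\end{equation*}
with $\inf\emptyset=\infty$. The hitting time indicators and the local
dimensions are the following elements of $[0,\infty]$:
\begin{align*}
\overline{R}(x,x_0)&=\limsup_{r\to0}\frac{\log\tau_r(x)}{-\log r}, &
\underline{R}(x,x_0)&=\liminf_{r\to0}\frac{\log\tau_r(x)}{-\log r},\\
\overline{d}_\mu(x_0)&=\limsup_{r\to0}\frac{\log\mu(B_r)}{\log r}, &
\underline{d}_\mu(x_0)&=\liminf_{r\to0}\frac{\log\mu(B_r)}{\log r}.
\end{align*}
When the last two agree, $d_\mu(x_0)$ denotes their common value.

As usual, these four limits can be computed along any sequence
$r_n\downarrow0$ with $\log r_{n+1}/\log r_n\to1$, such as $n^{-q}$ or
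$2n^{-q}$. Indeed, if $f(r)$ is $\tau_r(x)$ or $1/\mu(B_r)$, then by
monotonicity, for $r_{n+1}\leq r\leq r_n<1$,
\begin{equation}
\frac{\log f(r_n)}{-\log r_{n+1}}\leq\frac{\log f(r)}{-\log r}
\leq\frac{\log f(r_{n+1})}{-\log r_n}. \label{mono}
\end{equation}

One half of (\ref{law}) is a union bound and requires no mixing. We include
the standard proof.

\begin{proposition}[\cite{G05}]
\label{lower}
For $\mu$-almost every $x$ we have
$\underline{R}(x,x_0)\geq\underline{d}_\mu(x_0)$.
\end{proposition}

\begin{proof}
Take integers $p$ and $q\geq1$ with $p/q<\underline{d}_\mu(x_0)$. For large
$n$ we have $\mu(B_{n^{-q}})\leq n^{-p}$, so
\begin{equation}
\mu\left(\tau_{n^{-q}}\leq n^{p-2}\right)\leq
\sum_{1\leq j\leq n^{p-2}}\mu\left(T^{-j}B_{n^{-q}}\right)\leq n^{-2}.
\label{early}
\end{equation}
By the Borel--Cantelli lemma and (\ref{mono}),
$\underline{R}(x,x_0)\geq(p-2)/q$ almost everywhere. The supremum of these
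countably many bounds is $\underline{d}_\mu(x_0)$.
\end{proof}

For the other half we use the following hypothesis, in which
$\|\phi\|=\sup|\phi|+\mathrm{Lip}(\phi)$.

\begin{definition}
\label{decay}
The system has decay of correlations with rate $\Phi$, where $\Phi(n)\to0$, if
\begin{equation*}
\left|\int(\phi\circ T^n)\,\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\right|
\leq\|\phi\|\,\|\psi\|\,\Phi(n)
\end{equation*}
for all $n\geq1$ and all bounded Lipschitz $\phi,\psi:X\to\mathbb{R}$. The
decay is superpolynomial if $n^a\Phi(n)\to0$ for every $a>0$.
\end{definition}

We take $\Phi$ nonincreasing. This costs nothing, because replacing $\Phi(n)$
by $\sup_{k\geq n}\Phi(k)$ preserves every bound of the form $Cn^{-a}$.

\begin{theorem}[Galatolo \cite{G07}]
\label{main}
Suppose that the decay of correlations is superpolynomial, and let $x_0$ be
any point at which $d_\mu(x_0)$ exists. Then for $\mu$-almost every $x$
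\begin{equation*}
\overline{R}(x,x_0)=\underline{R}(x,x_0)=d_\mu(x_0).
\end{equation*}
\end{theorem}

The only lemma we need bounds the probability of missing a ball in $N$
attempts, made $n$ steps apart.

\begin{lemma}
\label{gap}
Let correlations decay with rate $\Phi$. If $0<r\leq1$ and $\mu(B_r)>0$, then
for all integers $n,N\geq1$
\begin{equation*}
\mu(\tau_{2r}>nN)\leq\frac{1}{N\mu(B_r)}+\frac{4\,\Phi(n)}{r^2\mu(B_r)^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\phi(x)=\min\{1,\max\{0,2-d(x,x_0)/r\}\}$. Then
$1_{B_r}\leq\phi\leq1_{B_{2r}}$ and $\|\phi\|\leq2/r$. Put
$m=\int\phi\,d\mu\geq\mu(B_r)$. The average
$A=\frac1N\sum_{j=1}^N\phi\circ T^{jn}$ vanishes on $\{\tau_{2r}>nN\}$, so by
invariance of $\mu$
\begin{equation*}
m^2\mu(\tau_{2r}>nN)\leq\int(A-m)^2d\mu
=\frac{1}{N^2}\sum_{i,j=1}^N
\left(\int(\phi\circ T^{|i-j|n})\,\phi\,d\mu-m^2\right).
\end{equation*}
The $N$ terms with $i=j$ are each at most $\int\phi^2d\mu\leq m$, and every
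other term is at most $4\Phi(n)/r^2$. The right side is thus at most
$m/N+4\Phi(n)/r^2$. Divide by $m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lower} we only have to show that
$\overline{R}(x,x_0)\leq d_\mu(x_0)$, and we may suppose $d_\mu(x_0)<\infty$.
Take positive integers $p,q$ with $p/q>d_\mu(x_0)$. For large $n$ we have
$\mu(B_{n^{-q}})\geq n^{-p}$, so Lemma \ref{gap} with $r=n^{-q}$ and
$N=n^{p+2}$ gives
\begin{equation}
\mu\left(\tau_{2n^{-q}}>n^{p+3}\right)\leq n^{-2}+4n^{2p+2q}\Phi(n).
\label{late}
\end{equation}
This is summable, since $\Phi$ decays superpolynomially. By the
Borel--Cantelli lemma and (\ref{mono}), $\overline{R}(x,x_0)\leq(p+3)/q$
almost everywhere. The infimum of these countably many bounds is $d_\mu(x_0)$.
\end{proof}

The proof of the theorem is now complete. We close with two by-products. The
second is the bound of Galatolo and Peterlongo \cite[Theorem C]{GP}, here for
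an arbitrary invariant measure.

\begin{corollary}
\label{cor}
Let $x_0$ be any point of $X$.

i) If the decay of correlations is superpolynomial, then for almost every $x$
\begin{equation*}
\underline{R}(x,x_0)=\underline{d}_\mu(x_0),\qquad
\overline{R}(x,x_0)=\overline{d}_\mu(x_0).
\end{equation*}

ii) If $\Phi(n)\leq Cn^{-a}$ for some $C,a>0$, then for almost every $x$
\begin{equation*}
\overline{R}(x,x_0)\leq\overline{d}_\mu(x_0)+\frac{2\overline{d}_\mu(x_0)+2}{a}.
\end{equation*}
\end{corollary}

\begin{proof}
i) We know that $\underline{R}\geq\underline{d}_\mu$, and the proof of Theorem
\ref{main}, with $p/q>\overline{d}_\mu(x_0)$, shows that
$\overline{R}\leq\overline{d}_\mu$. If $p/q>\underline{d}_\mu(x_0)$, then by
(\ref{mono}) we have $\mu(B_{n^{-q}})\geq n^{-p}$ for infinitely many $n$.
Summing (\ref{late}) over these $n$ gives $\underline{R}\leq(p+3)/q$ almost
everywhere. Similarly, if $p/q<\overline{d}_\mu(x_0)$, then (\ref{early}) holds
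for infinitely many $n$, and summing over them gives
$\overline{R}\geq(p-2)/q$ almost everywhere. Now optimize over $p$ and $q$.

ii) We may suppose $\overline{d}_\mu(x_0)<\infty$. Take
$\overline{d}_\mu(x_0)<s<t$ and put $r=2^{-k}$, $N=\lceil r^{-t}\rceil$ and
$n=\lceil r^{-(2t+2)/a}\rceil$. For large $k$ we have $\mu(B_r)\geq r^s$, so
Lemma \ref{gap} gives $\mu(\tau_{2r}>nN)\leq r^{t-s}+4Cr^{2(t-s)}$, which is
summable in $k$. Hence $\overline{R}\leq t+(2t+2)/a$ almost everywhere, and we
let $t$ decrease to $\overline{d}_\mu(x_0)$ along a sequence.
\end{proof}

\end{document}
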